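\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\diag}{diag}

\title[Walsh transform of the Dobbertin function]{An elementary evaluation of the Walsh transform of the Dobbertin APN function}
\author{Claude}
\date{Autonomous unpublished manuscript}

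\begin{document}
\begin{abstract}
The Dobbertin functions were the last known family of APN monomials whose Walsh spectrum was undetermined. K\"olsch recently expressed their Walsh coefficients through the number of points on an explicit elliptic curve, by a proof that passes through infinitely many extension fields and relies on Dwork's rationality theorem. We give a short and self-contained proof of the same formula, for all fields and all coefficients. We rewrite the Walsh coefficient as a sum over $2\times2$ polynomial matrices with prescribed determinant, and the curve then appears by comparing coefficients. Only linear algebra and elementary properties of characters are used.
\end{abstract}
\maketitle

\section{Introduction}
The nonlinear layer of a block cipher is usually made of vectorial Boolean functions. Their resistance to differential and linear attacks is described by the following notions.

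\begin{definition}[APN functions, Walsh transform and linearity]
A function $F\colon\F_{2^n}\to\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\ne0$. Its \emph{Walsh transform} is
\[
W_F(a,b)=\sum_{x\in\F_{2^n}}(-1)^{\Tr_{\F_{2^n}/\F_2}(aF(x)+bx)}.
\]
The values with $a\neq0$ form the \emph{Walsh spectrum} of $F$, and the largest of their absolute values is the \emph{linearity} of $F$.
\end{definition}

Six infinite families of APN monomials are known, and the Walsh spectra of five of them have long been understood, see~\cite[Table~1]{Kolsch}. The sixth, due to Dobbertin~\cite{Dobbertin}, consists of the functions $x^{D_q}$ on $\F_{q^5}$, where $q=2^m$ and $D_q=q^4+q^3+q^2+q-1$. Canteaut, Charpin and Dobbertin~\cite{CCD} found the exact power of $2$ that divides all of its Walsh coefficients. The coefficients themselves were determined only recently, by K\"olsch~\cite{Kolsch}, in terms of an elliptic curve over $\F_q$.

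The proof in~\cite{Kolsch}, which is the only one we know of, is indirect. It embeds the Walsh coefficient in a sequence of sums over the fields $\F_{q^r}$ and evaluates the terms with $5\mid r$ by a long case analysis. To return to $r=1$, it combines the APN property, Dwork's theorem, the zeta function of the curve, a rigidity lemma for power sums and the injectivity of a Dickson polynomial. Here we compute the coefficient directly, with none of these tools. The proof has two parts. We first show that a Kloosterman sum over the elements of $\F_{q^5}$ of given norm equals a sum over polynomial matrices with coefficients in $\F_q$ (Proposition~\ref{prop:transfer}). We then evaluate the resulting expression by two applications of orthogonality (Section~\ref{sec:eval}).

The theorem and the curve are K\"olsch's, and several of our ideas also have earlier sources. Section~\ref{sec:generic} uses a matrix Kloosterman sum, which we simplify by averaging over unipotent groups as in the work of Erd\'elyi and T\'oth~\cite{ET}. Zelingher~\cite[Theorem~1.1]{Zelingher} used the representation theory of $\mathrm{GL}_n(\F_q)$ to prove an exact formula for such sums. We need only a congruence, which follows by counting orbits. The form of Proposition~\ref{prop:transfer} was suggested by the description of Kloosterman sums as Hecke eigenvalues by Heinloth, Ng\^o and Yun~\cite{HNY}, and by the whirl matrices of Lam and Pylyavskyy~\cite{LP}. In particular, Lemma~\ref{lem:hecke} is a concrete form of the usual recursion for Hecke operators. Lemma~\ref{lem:euler} is a classical argument, see~\cite{Carlitz} and~\cite[Theorem~5.43]{LN}. No result of these works is assumed below.

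\section{Notation and statement of the results}
Let $q=2^m$ with $m\ge1$, $K=\F_q$ and $L=\F_{q^5}$. We write $\Tr$ and $N$ for the trace and norm from $L$ to $K$, and $\psi(u)=(-1)^{\Tr_{K/\F_2}(u)}$ for $u\in K$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. Recall that $\psi(u^2)=\psi(u)$ and that $Y^2+Y=u$ has $1+\psi(u)$ solutions in $K$. The first fact and orthogonality give
\begin{equation}\label{eq:orth}
\sum_{u\in K}\psi(\lambda u^2+\mu u)=q\,[\lambda=\mu^2]\qquad(\lambda,\mu\in K).
\end{equation}

Let $F(x)=x^{D_q}$ on $L$. For $b\ne0$, the substitution $x\mapsto x/b$ gives $W_F(a,b)=W_F(ab^{-D_q},1)$. The sum to be determined is therefore
\[
W_q(a)=W_F(a,1)=\sum_{x\in L}\psi\bigl(\Tr(ax^{D_q}+x)\bigr).
\]
Throughout the paper we fix $a\in L^\times$ and denote its characteristic polynomial over $K$ by
\[
f(T)=\prod_{i=0}^4(T+a^{q^i})=T^5+e_1T^4+e_2T^3+e_3T^2+e_4T+e_5.
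\]
Thus $e_1=\Tr(a)$ and $e_5=N(a)\ne0$. Since $5$ is prime, either $a\notin K$, in which case $f$ is irreducible and $L=K[a]$, or $a\in K$ and $f=(T+a)^5$. Put $\omega=e_1^4+e_1^2e_4+e_3e_5$, and let $\cE_a$ be the projective cubic with affine equation
\begin{equation}\label{eq:curve}
\cE_a:\qquad Y^2+(e_1X+e_5)Y=X^3+e_2X^2+\omega.
\end{equation}
It is an elliptic curve if $a\ne1$, see Proposition~\ref{prop:nonsingular}. We prove the main theorem of~\cite{Kolsch}.

\begin{theorem}[{\cite[Theorem~2.2]{Kolsch}}]\label{thm:main}
For every $m\geq1$ and every $a\in L^\times$,
\[
W_q(a)=\begin{cases}
q^2\bigl(\#\cE_a(K)-q-1\bigr),&a\ne1,\\
(-1)^{m+1}q^2(q+1),&a=1.
\end{cases}
\]
\end{theorem}

The proof also yields the explicit form of this result given in~\cite[Theorem~2.3]{Kolsch}. Let $\Kl(k)=\sum_{u\in K^\times}\psi(u+k/u)$.

\begin{corollary}\label{cor:explicit}
For $a\in L\setminus\{0,1\}$,
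\[
W_q(a)=\begin{cases}
\displaystyle q^2\sum_{u\in K}\psi\left(\frac{u^3+e_2u+e_3}{e_5}\right),&e_1=0,\\[14pt]
\displaystyle q^2\,\psi\left(\frac{e_2}{e_1^2}+\frac{e_5}{e_1^3}\right)\Kl\left(\frac{N(e_1^2+e_5/a)}{e_1^{12}}\right),&e_1\ne0,
\end{cases}
\]
and the argument of $\Kl$ is nonzero. The linearity of $F$ is $q^2(q+1)$.
\end{corollary}

The list of absolute values that occur in the spectrum is deduced from this formula in~\cite[Section~8]{Kolsch}. That deduction does not depend on how the formula is proved, and we do not repeat it.

\section{A reformulation of the sum and a family of polynomial matrices}
For $A,s\in K^\times$, define
\[
B(A,s)=\sum_{\substack{x\in L\\N(x)=A}}\psi\bigl(s\Tr(x+a/x)\bigr).
\]

\begin{lemma}\label{lem:reform}
We have $W_q(a)=1+\sum_{A\in K^\times}B(A,1/A)$.
\end{lemma}
\begin{proof}
The substitution $x\mapsto x^2$ shows that $W_q(a)=W_q(a^2)$. For $x\ne0$ we have $x^{D_q}=N(x)/x^2$. Put $x=y/N(y)$. Then $N(x)=N(y)^{-4}$, so $N(x)$ determines $N(y)$, and $y\mapsto x$ permutes $L^\times$. Moreover $x^{D_q}=(yN(y))^{-2}$. As $\psi\circ\Tr$ is invariant under squaring, we obtain
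\[
W_q(a^2)=1+\sum_{y\in L^\times}\psi\left(\frac{\Tr(y+a/y)}{N(y)}\right).\qedhere
\]
\end{proof}

We will compare $B(A,s)$ with a sum that is defined over $K$. Let $\cM$ be the set of matrices
\[
M=\begin{pmatrix}\alpha&\beta\\T\gamma&\delta\end{pmatrix}
\qquad\text{with}\qquad\det M=\alpha\delta+T\beta\gamma=f,
\]
where $\alpha,\delta\in K[T]$ have degree at most $2$ and $\beta,\gamma\in K[T]$ are monic of degree $2$. We write $\alpha_i$ for the coefficient of $T^i$ in $\alpha$, and similarly for the other polynomials. Note that $\alpha_0\delta_0=e_5\ne0$. Give $M$ the weight
\[
w(M)=1-q\,[M(a)=0].
\]
If $a\notin K$, then $\beta(a)\neq0$, so all weights are $1$. Define
\[
H(A,s)=\sum_{\substack{M\in\cM\\\alpha_0=A}}w(M)\,\psi\bigl(s(\alpha_2+\delta_2)\bigr).
\]

\begin{proposition}\label{prop:transfer}
For all $A,s\in K^\times$ we have $B(A,s)=H(A,s)$.
\end{proposition}

The next two sections prove this for $a\notin K$ and for $a\in K$. We first count the matrices.

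\begin{lemma}\label{lem:count}
Let $A\in K^\times$ and $t\in K$. The total weight of the matrices in $\cM$ with $\alpha_0=A$ and $\alpha_2=t$ is $q(q^2-q+1)-[t\ne0]$.
\end{lemma}
\begin{proof}
Fix $\alpha$ and $\beta$ with $\alpha_0=A$. The matrices in $\cM$ with this first row correspond to the solutions $\delta$ of $\alpha\delta\equiv f\pmod{T\beta}$. If $\alpha$ and $\beta$ are coprime, there is one solution, and it has weight $1$. Otherwise, solutions exist only if $a\in K$ and $\gcd(\alpha,\beta)=(T+a)^j$ with $j\in\{1,2\}$, and then there are $q^j$ of them. Those with $M(a)=0$ are counted in the same way after dividing all entries by $T+a$, so there are $q^{j-1}$ of these. The total weight in this case is $q^j-q\cdot q^{j-1}=0$.

It remains to count the coprime pairs with $\alpha_0=A$ and $\alpha_2=t$. Fix $\beta_0$ and write $\alpha=t\beta+\ell_1T+\ell_0$. Then $\ell_0=A+t\beta_0$, while $(\ell_1,\beta_1)$ ranges over $K^2$. If $\ell_0\ne0$, there is a common factor exactly when $\ell_1\ne0$ and $\beta(\ell_0/\ell_1)=0$, which excludes $q-1$ pairs $(\ell_1,\beta_1)$. If $\ell_0=0$, then $\beta_0\ne0$ and there is a common factor exactly when $\ell_1=0$, which excludes $q$ pairs. The second case occurs for $[t\ne0]$ values of $\beta_0$.
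\end{proof}

\section{Relating the two sums if \texorpdfstring{$a\notin K$}{a is not in K}}\label{sec:generic}
In this section $a\notin K$, and $A,s\in K^\times$ are fixed. The idea is to compute one larger sum in two ways. We identify each element of $L$ with the $K$-linear map of $L$ given by multiplication with it, and write $\tr$ for the trace of a linear map. Let $\cG$ be the set of $K$-linear maps $Z\colon L\to L$ with $\det Z=A$, and put
\[
\Psi(Z)=\psi\bigl(s\tr(Z+Z^{-1}a)\bigr),\qquad S=\sum_{Z\in\cG}\Psi(Z),\qquad\nu=\frac{q^5-1}{q-1}.
\]

\begin{lemma}\label{lem:orbits}
We have $S\equiv B(A,s)\pmod\nu$.
\end{lemma}
\begin{proof}
The group $L^\times/K^\times$ has order $\nu$, acts on $\cG$ by conjugation, and preserves $\Psi$. If $Z$ commutes with some $\lambda\in L\setminus K$, then it commutes with $K[\lambda]=L$, so $Z$ is an element of $L$. Hence every orbit outside $L$ has size $\nu$. On $L$ we have $\tr=\Tr$ and $\det=N$, so the remaining terms add up to $B(A,s)$.
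\end{proof}

\begin{lemma}\label{lem:average}
We have $S=q^{10}H(A,s)$.
\end{lemma}
\begin{proof}
For $y\in L$, consider the sequence
\[
(b_0,b_1,\dots,b_6)=(1,\;y,\;a,\;ay,\;a^2,\;a^2y,\;a^3),
\]
which satisfies $ab_i=b_{i+2}$. Let $U_j=\langle b_0,\dots,b_{j-1}\rangle$, where the brackets denote the $K$-span. For $0\le k\le4$, let $\cG_k(y)$ be the set of all $Z\in\cG$ with
\begin{equation}\label{eq:flag}
Zb_i\in b_{i+1}+\langle b_1,\dots,b_i\rangle\qquad(0\le i\le k).
\end{equation}
The condition for $i=0$ is $Z(1)=y$, so the sets $\cG_0(y)$ partition $\cG$. Also, Eq.~\eqref{eq:flag} implies $ZU_j=\langle b_1,\dots,b_j\rangle$ for $j\le k+1$.

\smallskip\noindent\textbf{Step 1: the sum of $\Psi$ over $\cG_k(y)$ does not depend on $k$.}
Let $k\le3$, and let $\varphi$ be a linear form on $L$ that vanishes on $U_{k+1}$. The map $\tau(v)=v+\varphi(v)b_k$ is an involution of determinant $1$ that fixes $U_{k+1}$ pointwise. So $Z\mapsto Z\tau$ permutes $\cG_k(y)$, and
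\[
\Psi(Z\tau)=\Psi(Z)\,\psi\bigl(s\varphi(Zb_k+Z^{-1}ab_k)\bigr)
=\Psi(Z)\,\psi\bigl(s\varphi(b_{k+1}+Z^{-1}b_{k+2})\bigr).
\]
Averaging over all such $\varphi$ leaves exactly those $Z$ for which $b_{k+1}+Z^{-1}b_{k+2}\in U_{k+1}$. After applying $Z$, this is the condition in Eq.~\eqref{eq:flag} for $i=k+1$. Consequently,
\[
S=\sum_{y\in L}\ \sum_{Z\in\cG_4(y)}\Psi(Z).
\]

\smallskip\noindent\textbf{Step 2: the values of $y$ that contribute.}
Call $y$ \emph{good} if both $b_0,\dots,b_4$ and $b_1,\dots,b_5$ are bases of $L$. We claim that $y$ is good if there is some $Z\in\cG_4(y)$. Suppose that $U_{j+1}=U_j$ for some $1\le j\le4$. Then
\[
aU_j\subseteq\langle b_1,\dots,b_{j+1}\rangle=ZU_{j+1}=ZU_j\subseteq U_{j+1}=U_j.
\]
Since $1\in U_j$, this gives $U_j=K[a]=L$, which is impossible. So $U_5=L$, and also $\langle b_1,\dots,b_5\rangle=ZU_5=L$.

For good $y$ there are unique expansions
\begin{equation}\label{eq:expand}
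\begin{aligned}
b_5&=\alpha_0b_0+\beta_0b_1+\alpha_1b_2+\beta_1b_3+\alpha_2b_4,\\
b_6&=\delta_0b_1+\gamma_0b_2+\delta_1b_3+\gamma_1b_4+\delta_2b_5.
\end{aligned}
\end{equation}
For the matrix $M$ with these coefficients, Eq.~\eqref{eq:expand} says precisely that $M(a)(1,y)^{\mathsf T}=0$. Thus $\det M$ is a monic quintic vanishing at $a$, and $M\in\cM$.

Conversely, for $M\in\cM$ the equation $M(a)(1,y)^{\mathsf T}=0$ has the unique solution $y=\alpha(a)/\beta(a)$, and this $y$ is good. Indeed, a relation among $b_0,\dots,b_4$ has the form $p(a)+\ell(a)y=0$ with $\deg p\le2$ and $\deg\ell\le1$. Then $p\beta+\ell\alpha$ vanishes at $a$ and has degree at most $4$, so it is zero. As $f$ is irreducible, $\alpha$ and $\beta$ are coprime, so $\beta\mid\ell$ and hence $\ell=p=0$. Since $\alpha_0\ne0$, the elements $b_1,\dots,b_5$ form a basis as well. So the good $y$ are in bijection with $\cM$.

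\smallskip\noindent\textbf{Step 3: the contribution of a good $y$.}
We use the basis $b_0,\dots,b_4$. Let $P$ be the linear map with $Pb_i=b_{i+1}$ for $0\le i\le4$. By Eq.~\eqref{eq:expand}, both $P$ and $P^{-1}a$ are companion matrices, with last columns $(\alpha_0,\beta_0,\alpha_1,\beta_1,\alpha_2)^{\mathsf T}$ and $(\delta_0,\gamma_0,\delta_1,\gamma_1,\delta_2)^{\mathsf T}$. The maps satisfying Eq.~\eqref{eq:flag} with $k=4$ are the $q^{10}$ maps $Z=PV$ with $V$ upper unitriangular, and they all have determinant $\alpha_0$. Let $\sigma$ be the sum of the entries on the superdiagonal of $V$. The corresponding sum for $V^{-1}$ is $-\sigma$, so
\[
\tr(PV)=\alpha_2+\sigma,\qquad\tr(V^{-1}P^{-1}a)=\delta_2-\sigma.
\]
Hence $y$ contributes $q^{10}\psi(s(\alpha_2+\delta_2))$ if $\alpha_0=A$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer} for $a\notin K$]
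Since $q^{10}\equiv1\pmod\nu$, the two lemmas show that $\nu$ divides $B(A,s)-H(A,s)$. Both sums have terms $\pm1$. The first has $\nu$ terms, and by Lemma~\ref{lem:count} the second has $q^2(q^2-q+1)-(q-1)<\nu$ terms. Both numbers of terms are odd. So the difference is a multiple of $2\nu$ whose absolute value is less than $2\nu$, and it vanishes.
\end{proof}

\section{Relating the two sums if \texorpdfstring{$a\in K$}{a is in K}}
In this section $a\in K^\times$. Fix $s\in K^\times$ and a multiplicative character $\chi$ of $K^\times$, and put
\[
\kappa=\sum_{x\in K^\times}\chi(x)\psi\bigl(s(x+a/x)\bigr),\qquad\theta=q\chi(a).
\]
By Fourier inversion on $K^\times$, Proposition~\ref{prop:transfer} for $a\in K$ follows from the next two lemmas.

\begin{lemma}\label{lem:euler}
We have $\sum_{A\in K^\times}\chi(A)B(A,s)=\kappa^5-5\theta\kappa^3+5\theta^2\kappa$.
\end{lemma}
\begin{proof}
For monic $g\in K[T]$ of degree $n\geq1$ with $g_0\ne0$, set
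\[
\lambda(g)=\chi(g_0)\,\psi\bigl(s(g_{n-1}+ag_1/g_0)\bigr),
\]
and let $\lambda(1)=1$. Then $\lambda$ is completely multiplicative. Its sum over the polynomials of degree $n$ is $\kappa$ for $n=1$. By orthogonality in $g_{n-1}$, the sum is $\theta$ for $n=2$ and $0$ for $n\ge3$. Therefore, with $p$ running through the monic irreducible polynomials other than $T$,
\[
\prod_p\bigl(1-\lambda(p)z^{\deg p}\bigr)^{-1}=1+\kappa z+\theta z^2=:(1+\rho_1z)(1+\rho_2z).
\]
Take logarithms and compare the coefficients of $z^5/5$. On the left we get the sum of $\lambda(p)^5$ over linear $p$ and of $5\lambda(p)$ over quintic $p$. This is the sum of $\lambda$ over the characteristic polynomials of all $x\in L^\times$, which equals $\sum_A\chi(A)B(A,s)$. On the right we get $\rho_1^5+\rho_2^5=\kappa^5-5\theta\kappa^3+5\theta^2\kappa$.
\end{proof}

\begin{lemma}\label{lem:hecke}
We have $\sum_{A\in K^\times}\chi(A)H(A,s)=\kappa^5-5\theta\kappa^3+5\theta^2\kappa$.
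\end{lemma}
\begin{proof}
Let $\Pi=\left(\begin{smallmatrix}0&1\\T&0\end{smallmatrix}\right)$. Then $\Pi^2=TI$, and conjugation by $\Pi$ exchanges the entries of a diagonal matrix. The matrices over $K[T]$ whose lower left entry is divisible by $T$ form a ring $\mathcal R$. Each of them is uniquely a polynomial $\sum_i\Delta_i\Pi^i$ with diagonal matrices $\Delta_i$ over $K$. Let $\cM_n$ be the set of all
\[
M=\Pi^n+\Delta_{n-1}\Pi^{n-1}+\dots+\Delta_0\qquad\text{with}\qquad\det M=(T+a)^n.
\]
Put $\eta(M)=\chi(M_{11}(0))\,\psi(s\tr\Delta_{n-1})$, with $\eta(I)=1$, and let $h_n=\sum_{M\in\cM_n}\eta(M)$. Multiplying out shows that $\eta(MM')=\eta(M)\eta(M')$.

The set $\cM_1$ consists of the matrices $M_x=\Pi+\diag(x,a/x)$ with $x\in K^\times$, so $h_0=1$ and $h_1=\kappa$. For $n\ge2$, the $M\in\cM_n$ with $M(a)=0$ are the products $(\Pi^2+aI)M'$ with $M'\in\cM_{n-2}$, and they contribute $\chi(a)h_{n-2}$ to $h_n$. Since $\cM_5=\cM$ with $\Delta_4=\diag(\alpha_2,\delta_2)$, the sum in the lemma is $h_5-\theta h_3$. It thus suffices to prove
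\begin{equation}\label{eq:recursion}
h_n+\theta h_{n-2}=\kappa h_{n-1}\qquad(n\ge2),
\end{equation}
as this gives $h_3=\kappa^3-2\theta\kappa$ and $h_5=\kappa^5-4\theta\kappa^3+3\theta^2\kappa$.

We sum $\eta(M)$ over the pairs $(M,\ell)$, where $M\in\cM_n$ and $\ell\subseteq K^2$ is a one-dimensional subspace with $M(a)\ell=0$. The singular matrix $M(a)$ annihilates $q+1$ such lines if it is zero, and one line otherwise. So the sum is the left side of Eq.~\eqref{eq:recursion}. Now fix $\ell$ instead.

\smallskip\noindent\textbf{Case 1: $\ell$ is spanned by $(1,x)^{\mathsf T}$ with $x\ne0$.}
Division with remainder in $\mathcal R$ gives $M=M'M_x+\Delta$, where $M'$ has leading term $\Pi^{n-1}$ and $\Delta$ is a diagonal matrix over $K$. Since $M_x(a)\ell=0$, we have $M(a)\ell=0$ if and only if $\Delta=0$. So the matrices in question are the products $M'M_x$ with $M'\in\cM_{n-1}$. Together, these lines contribute $\kappa h_{n-1}$.

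\smallskip\noindent\textbf{Case 2: $\ell$ is a coordinate axis.}
Then $\ell$ is the image of $E=\diag(1,0)$ or of $E=\diag(0,1)$, and $M(a)\ell=0$ means that $ME=(T+a)J$ with $J\in\mathcal R$. Choose $c\in K$ with $\psi(sc)=-1$, and put
\[
M^*=M+cJ\Pi=M\left(I+\frac{c}{T+a}E\Pi\right).
\]
Since $E\Pi E=0$, we have $\det M^*=\det M$ and $M^*E=ME$. The polynomial $J\Pi$ has constant term $0$ and leading term $\Pi^{n-2}E\Pi=E'\Pi^{n-1}$, where $\tr E'=1$. So $M\mapsto M^*$ is an involution on the matrices in question, and $\eta(M^*)=-\eta(M)$. These lines contribute $0$, which proves Eq.~\eqref{eq:recursion}.
\end{proof}

\section{Evaluating the sum over polynomial matrices}\label{sec:eval}
We return to an arbitrary $a\in L^\times$. By Lemma~\ref{lem:reform} and Proposition~\ref{prop:transfer}, we have $W_q(a)=1+\sum_AH(A,1/A)$. Replacing $(\alpha,\delta)$ by $(A\alpha,\delta/A)$ preserves determinants and weights, so
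\[
W_q(a)=1+\sum_{\substack{M\in\cM\\\alpha_0=1}}w(M)\psi(\alpha_2)\sum_{A\in K^\times}\psi(\delta_2/A^2).
\]
The inner sum is $q[\delta_2=0]-1$. Lemma~\ref{lem:count} shows that $\sum_{\alpha_0=1}w(M)\psi(\alpha_2)=-\sum_{t\ne0}\psi(t)=1$. Therefore
\begin{equation}\label{eq:reduced}
W_q(a)=q\sum_{M\in\cM'}w(M)\psi(\alpha_2),\qquad\text{where }\cM'=\{M\in\cM:\alpha_0=1,\ \delta_2=0\}.
\end{equation}
We first evaluate this sum without the weights. Put
\[
G(U)=U^3+e_1U^2+e_2U+\frac{\omega}{e_5},\qquad
C(a)=\sum_{\substack{U\in K\\e_1^2U+e_5\ne0}}\psi\left(\frac{G(U)}{e_1^2U+e_5}\right).
\]

\begin{proposition}\label{prop:eval}
We have $\sum_{M\in\cM'}\psi(\alpha_2)=q\,C(a)$.
\end{proposition}
\begin{proof}
The coefficients of $T^0$ and $T^4$ in $\alpha\delta+T\beta\gamma=f$ say that
\[
\delta=e_5(1+zT),\qquad\beta=T^2+bT+c,\qquad\gamma=\beta+e_1T+t
\]
for some $z,b,c,t\in K$. The other three coefficients give
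\begin{align*}
e_2&=e_5z\alpha_2+b^2+e_1b+t,\\
e_3&=e_5(\alpha_2+z\alpha_1)+bt+e_1c,\\
e_4&=e_5(\alpha_1+z)+c^2+ct.
\end{align*}
The first and third equations determine $t$ and $\alpha_1$ from the other unknowns. Replace the variable $b$ by $U=b+zc$, and add $U$ times the first equation and $z$ times the third to the second. Then $t$ and $\alpha_1$ cancel. Using $b^2+e_1b=U^2+e_1U+z(zc^2+e_1c)$, we are left with
\begin{equation}\label{eq:single}
(1+zU)(e_5\alpha_2+zc^2+e_1c)=U^3+e_1U^2+e_2U+e_3+e_4z+e_5z^2.
\end{equation}
So $\cM'$ is in bijection with the solutions $(U,z,c,\alpha_2)\in K^4$ of Eq.~\eqref{eq:single}.

Fix $U$ and $z$, and denote the right side by $R$. If $zU=1$, the equation does not involve $\alpha_2$, and the contribution is $0$. Otherwise, the equation determines $\alpha_2$, and by Eq.~\eqref{eq:orth} the contribution is
\[
\psi\left(\frac{R}{e_5(1+zU)}\right)\sum_{c\in K}\psi\left(\frac{zc^2+e_1c}{e_5}\right)
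=q\,\psi\left(\frac{R}{e_5(1+zU)}\right)[z=e_1^2/e_5].
\]
For $z=e_1^2/e_5$ we have $R=G(U)$ and $e_5(1+zU)=e_1^2U+e_5$.
\end{proof}

\begin{lemma}\label{lem:curve}
We have $C(a)=\#\cE_a(K)-q-1$.
\end{lemma}
\begin{proof}
Substitute $U=X^2/e_5$ and put $\ell=e_1X+e_5$, so that $e_1^2U+e_5=\ell^2/e_5$. If $\ell\ne0$, then with $v=X^3/(e_5\ell)$ we have
\[
\frac{G(U)}{e_1^2U+e_5}=\frac{X^6/e_5^2+e_1X^4/e_5+e_2X^2+\omega}{\ell^2}
=v^2+v+\frac{X^3+e_2X^2+\omega}{\ell^2}.
\]
Dividing Eq.~\eqref{eq:curve} by $\ell^2$ therefore shows that it has $1+\psi\bigl(G(U)/(e_1^2U+e_5)\bigr)$ solutions $Y$. If $\ell=0$, it has exactly one solution. Now sum over $X$ and add the unique point at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to account for the weights in Eq.~\eqref{eq:reduced}. A matrix $M\in\cM'$ with $M(a)=0$ exists only if $a\in K$, and it has the form
\[
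M=(T+a)\begin{pmatrix}\alpha_2T+1/a&T+b\\T(T+b')&a^4\end{pmatrix}.
\]
The condition $\det M=(T+a)^5$ is equivalent to $b'=a+b$ and $\alpha_2=(b^2+ab+a^2)/a^4$, with $b\in K$ arbitrary. By Eq.~\eqref{eq:orth}, the sum of $\psi(\alpha_2)$ over these matrices is $q\psi(a^{-2})[a^{-4}=a^{-6}]=q\psi(1)[a=1]$. Hence Eq.~\eqref{eq:reduced} and Proposition~\ref{prop:eval} give
\begin{equation}\label{eq:final}
W_q(a)=q^2C(a)-q^3\psi(1)\,[a=1].
\end{equation}
For $a\ne1$, the theorem follows from Lemma~\ref{lem:curve}. For $a=1$ we have $f=T^5+T^4+T+1$ and $G(U)=U^3+U^2$, so $C(1)=\sum_{U\ne1}\psi(U^2)=-\psi(1)$. Since $\psi(1)=(-1)^m$, we obtain $W_q(1)=(-1)^{m+1}q^2(q+1)$.
\end{proof}

\section{The elliptic curve and Kloosterman sums}
We finish by checking that $\cE_a$ is nonsingular and proving the corollary. If $e_1\ne0$, put $r=e_5/e_1^2$. The definition of $\omega$ gives
\begin{equation}\label{eq:residue}
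r^2G(r)=f(r)=N(a+r).
\end{equation}
This is nonzero for $a\ne1$, because $a=r$ forces $a\in K$ and then $a=a^5/a^2$.

\begin{proposition}\label{prop:nonsingular}
For $a\in L\setminus\{0,1\}$, the cubic $\cE_a$ is an elliptic curve.
\end{proposition}
\begin{proof}
The point at infinity of a Weierstrass equation is always nonsingular. At an affine singular point we would have $e_1X=e_5$ and $e_1Y=X^2$. Then $e_1\ne0$ and $(X,Y)=(e_1r,e_1r^2)$, and Eq.~\eqref{eq:curve} becomes $e_5G(r)=0$. This is impossible by Eq.~\eqref{eq:residue}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
For $a\ne1$ we have $W_q(a)=q^2C(a)$ by Eq.~\eqref{eq:final}. If $e_1=0$, this is already the stated formula. If $e_1\ne0$, put $U=r+u$ with $u\ne0$. Then
\[
\frac{G(U)}{e_1^2U+e_5}=\left(\frac{u^2}{e_1^2}+\frac u{e_1}\right)+\frac{e_2+r^2}{e_1^2}+\frac{ru}{e_1^2}+\frac{G(r)}{e_1^2u},
\]
so $C(a)=\psi(e_2/e_1^2+r/e_1)\Kl(rG(r)/e_1^4)$. By Eq.~\eqref{eq:residue}, the argument of $\Kl$ is
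\[
\frac{N(a+r)}{e_1^2e_5}=\frac{N(e_1^2+e_5/a)}{e_1^{12}}\neq0.
\]

For the linearity, the trivial bound $|C(a)|\le q$ gives $|W_q(a)|<|W_q(1)|=q^2(q+1)$ for $a\ne1$. It remains to bound $W_F(a,0)$. If $x^{D_q}=1$, then $x^2=N(x)$, so $x\in K$ and $x^3=1$. Hence $d=\gcd(D_q,q^5-1)\le3$. The standard bound $|W_F(a,0)|\le(d-1)q^{5/2}$ for monomial sums~\cite[Theorem~5.32]{LN} now gives $|W_F(a,0)|\le2q^{5/2}\le q^2(q+1)$.
\end{proof}

\end{document}
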